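# Multivariate Meixner–Pollaczek polynomials: the exact range of orthogonality, bound states, and the full bispectral system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davidson, Ólafsson and Zhang proved orthogonality, one recurrence and one difference equation for the polynomials attached to the Segal–Bargmann transform of a symmetric cone of rank $n$. We determine all real multiplicities $k$ and weights $\nu$ for which these polynomials have a positive orthogonality measure. In every case we compute the measure, prove that it is unique, and prove that the polynomials are complete. For $-1/n<k<0$ the classical weight fails, and the true measure has one component for each partition of $n$. We also obtain $n$ commuting difference equations and $n$ recurrences, for both symmetric and non-symmetric polynomials.

## 1. Previous results

Consider a symmetric cone of rank $n$ and root multiplicity $2k$, with spherical functions $F_s$. Davidson, Ólafsson and Zhang [DOZ] expand

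$$\prod_j(1-w_j^2)^{-\nu/2}\,F_s\Big(\frac{1+w}{1-w}\Big)$$

in spherical polynomials. Their main result is that the coefficients are orthogonal polynomials on $s\in i\mathbb R^n$ for $\nu>2k(n-1)$, and that they satisfy one recurrence and one difference equation. The best later results that I know are these.

* Faraut and Wakayama [FW] add an angle $\theta$ and prove orthogonality for $\nu>(n-1)k$. They treat symmetric cones, with one equation of each kind.
* Sahi and Zhang [SZ] prove orthogonality for all $k>0$, with $\theta=0$ and $\nu>(n-1)k$. They also introduce non-symmetric polynomials.
* For $k\ge0$, van Diejen [vD] gives systems of difference equations and recurrences for the symmetric continuous Hahn polynomials, whose weight degenerates to the present one. Groenevelt [Gr] treats non-symmetric Wilson polynomials. Kawamoto and Shibukawa [KaS] treat the discrete Meixner family for $k>0$.
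* For symmetric cones, Merigon and Seppänen [MS] find the underlying branching law at the discrete Wallach points. Rösler [R] finds the Wallach set for Riesz distributions with general positive $k$.

All these results have $k\ge0$. For negative $k$ there are residue formulas for other objects: the hypergeometric Fourier transform (Opdam [O2]) and inner products of double affine Hecke algebras (Cherednik and Hicks [CH]).

## 2. Results

Let $n\ge2$, let $k,\nu\in\mathbb R$ and $|\theta|<\pi/2$, and put

$$a=\tfrac12\big(\nu-(n-1)k\big),\qquad \varepsilon=e^{i\theta},\qquad c=2\cos\theta .$$

Let $\mathcal P=\mathbb C[s_1,\dots,s_n]$, and let $\mathcal S$ be its subalgebra of symmetric polynomials.

### The polynomials and their equations

Let $r_j$ exchange the $j$-th and $(j+1)$-st coordinates. On $\mathcal P$ put

$$\sigma_j=r_j+\frac{k}{s_j-s_{j+1}}(1-r_j),\qquad (\pi f)(s)=f(s_2,\dots,s_n,s_1+1).$$

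The $\sigma_j$ generate the standard Demazure–Lusztig action $\tau\mapsto\sigma_\tau$ of $S_n$, whose invariants are $\mathcal S$. Write $\sigma_{jl}$ for the action of a transposition, and $\operatorname{Sym}=\frac1{n!}\sum_\tau\sigma_\tau$. Define

$$
\begin{aligned}
A_1&=(a+s_1)\,\pi\,\sigma_{n-1}\cdots\sigma_1, & A_{j+1}&=\sigma_jA_j\sigma_j,\\
B_n&=(a-s_n)\,\pi^{-1}\sigma_1\cdots\sigma_{n-1}, & B_j&=\sigma_jB_{j+1}\sigma_j,\\
\Sigma_j&=\tfrac k2\textstyle\sum_{l\ne j}\operatorname{sgn}(l-j)\,\sigma_{jl}, & H_j&=s_j-\Sigma_j,\\
R_j&=c^{-2}(\bar\varepsilon^2A_j+2H_j-\varepsilon^2B_j), & L_j&=c^{-2}(A_j-2H_j-B_j),\\
N_j&=c^{-1}\big(\bar\varepsilon A_j+(\varepsilon-\bar\varepsilon)H_j+\varepsilon B_j\big),\quad & Y_j&=N_j+\Sigma_j .
\end{aligned}
$$

Let $P_m$ and $E_\eta$ be the monic symmetric and non-symmetric Jack polynomials with parameter $1/k$. Here $m$ is a partition with at most $n$ parts and $\eta\in\mathbb Z_{\ge0}^n$. They have no poles for $k>-1/(n-1)$. Let $\eta^+$ be the decreasing rearrangement of $\eta$, let $\mathbf 1=(1,\dots,1)$, and put

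$$t_j(\eta)=a+\eta_j+k\,\#\{l<j:\eta_l<\eta_j\}+k\,\#\{l>j:\eta_l\le\eta_j\},$$

$$\phi\eta=(\eta_2,\dots,\eta_n,\eta_1+1),\qquad (\nu)_m=\prod_j\big(\nu-(j-1)k\big)_{m_j},$$

$$h_m=\prod_j\big(1+k(n-j)\big)_{m_j}\prod_{j<l}\frac{(k(l-j+1))_{m_j-m_l}\,(1+k(l-j-1))_{m_j-m_l}}{(k(l-j))_{m_j-m_l}\,(1+k(l-j))_{m_j-m_l}} .$$

At $k=0$, $h_m$ is defined by continuity.

Let $\check Y_j$ be the operator on functions $F(\eta)$ given by the same expression as $Y_j$, with the generators now acting as follows:

* $s_j$ multiplies by $t_j(\eta)$;
* $(\sigma_jF)(\eta)=F(r_j\eta)+k\dfrac{F(\eta)-F(r_j\eta)}{t_j(\eta)-t_{j+1}(\eta)}$, read as $F(\eta)$ if $r_j\eta=\eta$;
* $(\pi^{\pm1}F)(\eta)=F(\phi^{\pm1}\eta)$.

The operator $\pi^{-1}$ occurs only with the factor $a-t_n(\eta)$, which vanishes when $\eta_n=0$.

**Theorem 1.**

(a) For all $k,\nu$, the $R_j$ commute with one another, and so do the $Y_j$. The map

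$$\mathcal B:\mathbb C[w_1,\dots,w_n]\to\mathcal P,\qquad \mathcal Bq=q(R_1,\dots,R_n)1,$$

satisfies $\mathcal Bq=q(s)+{}$terms of lower degree. It is bijective and maps the symmetric polynomials onto $\mathcal S$.

For $k>-1/(n-1)$ put $p_m=\mathcal BP_m$ and $\mathcal E_\eta=\mathcal BE_\eta$.

(b) Let $k\ge0$, and let $F_s$ be the Heckman–Opdam function of type $A$ in multiplicative coordinates. Then

$$\prod_j\big((1+\varepsilon w_j)(1-\bar\varepsilon w_j)\big)^{-\nu/2}F_s\Big(\frac{1+\varepsilon w}{1-\bar\varepsilon w}\Big)=\sum_m\frac{c^{|m|}}{h_m}\,p_m(s)P_m(w).$$

So for symmetric cones the $p_m$ are, up to normalization, the polynomials of [FW], and for $\theta=0$ those of [DOZ].

(c) *Difference equations.* We have $Y_j\mathcal E_\eta=t_j(\eta)\mathcal E_\eta$ for $1\le j\le n$, and $f(Y)p_m=f(t(m))\,p_m$ for all $f\in\mathcal S$.

(d) *Recurrences.* Suppose $k>-1/n$ and no $(\nu)_m$ vanishes. Put

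$$Q_\eta=\frac{(c\varepsilon)^{|\eta|}\,\mathcal E_\eta}{(\nu)_{\eta^+}E_\eta(\mathbf 1)},\qquad Q^+_\eta=\frac{(c\varepsilon)^{|\eta|}\,p_{\eta^+}}{(\nu)_{\eta^+}P_{\eta^+}(\mathbf 1)} .$$

Then $s_jQ_\eta=(\check Y_jQ)_\eta$ for $1\le j\le n$, and $f(s)Q_\eta^+=(f(\check Y)Q^+)_\eta$ for all $f\in\mathcal S$.

The two equations of [DOZ] and [FW] are the case $f=s_1+\dots+s_n$.

### The main theorem

The natural real locus for symmetric polynomials is

$$\mathcal X=\{s\in\mathbb C^n/S_n:\ -\bar s\text{ is a permutation of }s\}.$$

The elementary symmetric functions $X_1,\dots,X_n$ of $s/i$ identify $\mathcal X$ with $\mathbb R^n$. It contains $i\mathbb R^n/S_n$ as a proper subset.

An *orthogonality measure* is a probability measure $\mu$ on $\mathcal X$, with finite moments, such that $\int\mathcal Bq\,d\mu=q(0)$ for all symmetric $q$. This makes sense for every real $k$. When the $p_m$ exist, it asks only that $p_m\perp p_0=1$ for $m\ne0$.

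Define the *string* of length $d$ and centre $iu$ by

$$\operatorname{str}_d(u)=\big(iu+k(j-\tfrac{d+1}2)\big)_{j=1}^d .$$

For a composition $\mathbf n=(n_1,\dots,n_\ell)$ of $n$ into positive parts and $u\in\mathbb R^\ell$, let $s(\mathbf n,u)\in\mathcal X$ be the union of the strings $\operatorname{str}_{n_\alpha}(u_\alpha)$. Put

$$\omega(z)=\Gamma(a+z)\Gamma(a-z)e^{-2i\theta z},\qquad \Theta(s)=\prod_j\omega(s_j)\prod_{j\ne l}\frac{\Gamma(1+k+s_j-s_l)}{\Gamma(1+s_j-s_l)},$$

$$C_{\mathbf n}(u)=\prod_\alpha\frac1{|k|n_\alpha}\prod_{\alpha<\beta}\frac{4(u_\alpha-u_\beta)^2+k^2(n_\alpha-n_\beta)^2}{4(u_\alpha-u_\beta)^2+k^2(n_\alpha+n_\beta)^2},$$

$$Z=c^{-n\nu}\prod_{j=1}^n\frac{\Gamma(1+jk)\,\Gamma(\nu-(j-1)k)}{\Gamma(1+k)} .$$

For $g\in\mathcal P$ put $g^*(s)=\overline{g(-\bar s_n,\dots,-\bar s_1)}$ and $g^\sharp=\sigma_{\tau_0}g^*$, where $\tau_0$ is the longest permutation. If $g\in\mathcal S$, then $g^\sharp=\bar g$ on $\mathcal X$.

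**Theorem 2.** An orthogonality measure exists if and only if $(k,\nu)$ is in one of the following five cases. It is then unique, and is given as follows.

**(I)** $k\ge0$ and $\nu>(n-1)k$:

$$\int f\,d\mu=\frac1Z\int_{\mathbb R^n}f(iu)\prod_j\omega(iu_j)\prod_{j<l}\left|\frac{\Gamma(k+iu_j-iu_l)}{\Gamma(iu_j-iu_l)}\right|^2\frac{du}{(2\pi)^n}.$$

**(II)** $-1/n<k<0$ and $\nu>0$:

$$\int f\,d\mu=\frac{n!\,|k|^n}{Z}\sum_{\mathbf n}\frac1{\ell!}\int_{\mathbb R^\ell}(f\Theta)\big(s(\mathbf n,u)\big)\,C_{\mathbf n}(u)\,\frac{du}{(2\pi)^\ell}.$$

The sum is over all compositions of $n$, and every density in it is positive almost everywhere.

**(III)** $k=-1/n$ and $\nu>0$: $\mu$ is the normalized image of $|\Gamma(\frac{n\nu}2+iu)|^2e^{2\theta u}du$ under $u\mapsto\operatorname{str}_n(u/n)$.

**(IV)** $k>0$ and $\nu=\ell k$ with $\ell\in\{1,\dots,n-1\}$: $\mu$ is the image, under $s\mapsto(s,\operatorname{str}_{n-\ell}(0))$, of the measure (I) in $\ell$ variables with $\nu$ replaced by $nk$.

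**(V)** $\nu=0$: $\mu$ is the point mass at $\operatorname{str}_n(0)$.

In cases (I)–(IV),

$$\int p_m\overline{p_{m'}}\,d\mu=\delta_{mm'}\frac{(\nu)_mh_m}{c^{2|m|}},\qquad \int\operatorname{Sym}(\mathcal E_\eta\mathcal E_\zeta^\sharp)\,d\mu=\delta_{\eta\zeta}\frac{(\nu)_{\eta^+}[E_\eta,E_\eta]}{c^{2|\eta|}},\tag{1}$$

where $[\,,]$ is the Dunkl pairing recalled in §3. The $p_m$ of non-zero norm form an orthogonal basis of $L^2(\mu)$. These are all the $p_m$ in (I) and (II), those with $m_1-m_n\le1$ in (III), and those with $m_{\ell+1}=0$ in (IV).

**What is new.** Orthogonality in case (I) is essentially known from the works in §1. To my knowledge, the following are new:

* the classification over all real $(k,\nu)$, with uniqueness of the measure;
* the measures (II) and (III), with their orthogonality and completeness statements;
* case (IV) for arbitrary $k>0$ (for cones it corresponds to [MS]);
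* the non-symmetric system in Theorem 1(c),(d).

For $k\ge0$, the symmetric part of Theorem 1(c),(d) should also be obtainable as a limit of [vD].

**Example.** Let $n=2$, $\theta=0$ and $k=-\kappa\in(-\frac12,0)$. Besides the classical density on $i\mathbb R^2$, the measure has a bound-state component on $s=(iu-\frac\kappa2,iu+\frac\kappa2)$, equal to

$$\frac{4^\nu\,|\Gamma(\frac\nu2+iu)\,\Gamma(\frac\nu2+\kappa+iu)|^2}{\Gamma(\kappa)\Gamma(\nu)\Gamma(\nu+\kappa)}\,\frac{du}{2\pi}.$$

By Barnes' first lemma its mass is $4^\nu\Gamma(\nu+\kappa)\Gamma(\nu+2\kappa)/(\Gamma(\kappa)\Gamma(2\nu+2\kappa))$. This tends to $0$ as $\kappa\to0$ and to $1$ as $\kappa\to\frac12$. By uniqueness, no measure on $i\mathbb R^2$ alone is an orthogonality measure.

## 3. Standard facts

For the facts on Dunkl operators and Jack polynomials see [O1, KnS, BF] and the account in [BR, §§1–3]. Sections 3–5 also apply when $n=1$.

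Let $K_{jl}$ exchange $x_j$ and $x_l$, and let $K_j=K_{j,j+1}$. The Dunkl operators

$$T_j=\partial_j+k\sum_{l\ne j}\frac{1}{x_j-x_l}(1-K_{jl})$$

commute. The bilinear pairing $[q,f]=(q(T)f)(0)$ is symmetric and $S_n$-invariant, and $x_j$ and $T_j$ are mutually transposed. Put

$$\xi_j=x_jT_j+a+k\sum_{l>j}K_{jl},\quad K_\circ=K_{n-1}\cdots K_1,\quad\Phi=x_nK_\circ,\quad\Psi=K_\circ^{-1}T_n .$$

The $\xi_j$ commute, $K_j$ commutes with $\xi_l$ for $l\ne j,j+1$, and for $j<n$

$$\xi_jK_j=K_j\xi_{j+1}+k,\quad \xi_j\Phi=\Phi\xi_{j+1},\quad\xi_n\Phi=\Phi(\xi_1+1),\quad\Phi\Psi=\xi_n-a.\tag{2}$$

The $E_\eta$ form a basis, orthogonal for $[\,,]$, and $\xi_jE_\eta=t_j(\eta)E_\eta$. If $\eta_j=\eta_{j+1}$, then $K_jE_\eta=E_\eta$. The Knop–Sahi recursion generates them from $E_0=1$:

$$E_{\phi\eta}=\Phi E_\eta,\qquad E_{r_j\eta}=(K_j+k/\delta)E_\eta\quad\text{if }\eta_j<\eta_{j+1}.\tag{3}$$

Here $\delta=t_{j+1}(\eta)-t_j(\eta)$ has the form $d+d'k$ with integers $d\ge1$ and $1\le d'\le n-1$. The two steps multiply $E_\eta(\mathbf 1)$ by $1$ and $1+k/\delta$. They multiply $[E_\eta,E_\eta]$ by $t_1(\eta)+1-a$ and $1-k^2/\delta^2$. Both quantities are therefore positive for $k>-1/n$.

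The polynomial $P_m$ lies in the span of the $E_\eta$ with $\eta^+=m$, and $[P_m,P_m]=h_m$. For $k>-1/n$, the $S_n$-average of $E_\eta/E_\eta(\mathbf 1)$ is $P_{\eta^+}/P_{\eta^+}(\mathbf 1)$.

We also use Macdonald's symmetrizer formula

$$\operatorname{Sym}f=\frac1{n!}\sum_{\tau\in S_n}\tau\Big(f\prod_{j<l}\Big(1+\frac k{s_j-s_l}\Big)\Big).\tag{4}$$

To see it, write $\sum_\tau\sigma_\tau=\sum_\tau\tau\circ c_\tau$ with rational functions $c_\tau$. The image is symmetric, so all $c_\tau$ are equal. The coefficient of $\tau_0$ is the displayed product.

## 4. Proof of Theorem 1

The operators on $\mathcal P$ defined in §2 have matrix entries that are polynomial in $(k,\nu)$. So an identity between them that holds on an open set of parameters holds for all parameters. We call this *polynomiality*. In Steps 1–3 we first assume $k\ge0$.

**Step 1: the Cayley transform.** For $v(x)=b_0+b_1x+b_2x^2$ put $v(x,y)=b_0+b_1\frac{x+y}2+b_2xy$ and

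$$D_j(v)=v(x_j)\partial_j+\frac\nu2v'(x_j)+k\sum_{l\ne j}\frac{v(x_j,x_l)}{x_j-x_l}(1-K_{jl}).$$

Projectively covariant Dunkl operators of this kind appear in [FGGRZ]. Here they replace the Lie algebra action used in [DOZ]. Directly from the definition, $D_j(1)=T_j$ and

$$D_j(x)=x_jT_j+a+\tfrac k2\sum_{l\ne j}K_{jl},\qquad D_j(x^2)=x_j\Big(x_jT_j+2a+k\sum_{l\ne j}K_{jl}\Big).$$

In particular,

$$D_n(1)=K_\circ\Psi,\quad D_j(x)=\xi_j-\tfrac k2\sum_{l\ne j}\operatorname{sgn}(l-j)K_{jl},\quad D_1(x^2)=K_\circ^{-1}\Phi(\xi_1+a).\tag{5}$$

These operators act on formal power series at $x=\mathbf 1$. Written in variables $w$, they also act on formal power series at $w=0$. Put $\gamma(w)=(1+\varepsilon w)/(1-\bar\varepsilon w)$, and define an isomorphism between these two spaces by

$$(UF)(w)=\prod_j(1-\bar\varepsilon w_j)^{-\nu}\,F(\gamma(w_1),\dots,\gamma(w_n)).$$

We claim that

$$UD_j(v)=D_j(v^\gamma)U,\qquad v^\gamma=(v\circ\gamma)/\gamma'.\tag{6}$$

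For the differential part this is the chain rule, since the prefactor of $U$ is a constant times $\prod_j\gamma'(w_j)^{\nu/2}$. For the remaining part, the function

$$c^{-1}(1-\bar\varepsilon w)(1-\bar\varepsilon w')\,v(\gamma(w),\gamma(w'))$$

is symmetric, affine in each variable, and equal to $v^\gamma$ on the diagonal. So it is $v^\gamma(w,w')$. Hence

$$\frac{v(\gamma(w),\gamma(w'))}{\gamma(w)-\gamma(w')}=\frac{v^\gamma(w,w')}{w-w'}.$$

Since $U$ commutes with permutations, (6) follows. We use it for

$$v_+=\frac{(\varepsilon+\bar\varepsilon x)^2}{c^2},\qquad v_0=\frac{(x-1)(\varepsilon+\bar\varepsilon x)}c,\qquad v_-=\frac{(x-1)^2}{c^2}.$$

For these, $v_+^\gamma=1/c$, $v_0^\gamma=w$ and $v_-^\gamma=w^2/c$.

**Step 2: passage to the variables $s$.** For $f\in\mathcal P$ let $J(f)$ be the functional $F\mapsto(f(\xi)F)(\mathbf 1)$. We have $J(f)E_\eta=f(t(\eta))E_\eta(\mathbf 1)$, and the points $t(\eta)$ are Zariski dense. So $J$ is injective.

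Write $O\rightsquigarrow\hat O$ if $J(f)\circ O=J(\hat Of)$ for all $f$. This correspondence reverses products. By (2),

$$f(\xi)K_j=K_j\,(r_jf)(\xi)+k\Big(\frac{f-r_jf}{s_j-s_{j+1}}\Big)(\xi),\qquad f(\xi)\Phi=\Phi\,(\pi f)(\xi).$$

Neither $K_j$ nor $\Phi$ changes the value at $\mathbf 1$, and $\Phi$ is invertible on power series at $\mathbf 1$. Therefore

$$\xi_j\rightsquigarrow s_j,\qquad K_j\rightsquigarrow\sigma_j,\qquad\Phi\rightsquigarrow\pi,\qquad\Psi\rightsquigarrow(s_n-a)\pi^{-1}.\tag{7}$$

By (5), we get $D_j(x^2)\rightsquigarrow A_j$, $D_j(x)\rightsquigarrow H_j$ and $D_j(1)\rightsquigarrow-B_j$. Hence

$$D_j(v_+)\rightsquigarrow R_j,\qquad D_j(v_0)\rightsquigarrow N_j,\qquad D_j(v_-)\rightsquigarrow L_j.$$

As $J$ is injective, all six families are equivariant: $\sigma_\tau A_j\sigma_\tau^{-1}=A_{\tau(j)}$, and so on. The $R_j$ commute, because $D_j(v_+)=c^{-1}U^{-1}T_jU$.

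**Step 3: parts (a)–(c).** Up to operators that lower degree, $\sigma_j$ is $r_j$ and $\pi\sigma_{n-1}\cdots\sigma_1$ is the identity. So $A_jf$, $H_jf$ and $-B_jf$, and hence $R_jf$, equal $s_jf$ plus terms of degree at most $\deg f$. Thus $\mathcal B$ is unitriangular. In particular, polynomiality applies to $\mathcal B$ and $\mathcal B^{-1}$.

For $q$ homogeneous of degree $d$, (6) gives

$$J(\mathcal Bq)F=c^{-d}\,[q,UF].\tag{8}$$

For $[\,,]$, the operator $D_j(w)$ is its own transpose. The transpose of $D_j(w^2)$ is

$$T_j'=\Big(w_jT_j+2a+k\sum_{l\ne j}K_{jl}\Big)T_j .$$

From (6), (8) and the injectivity of $J$ we obtain

$$R_j\mathcal B=\mathcal Bw_j,\quad\sigma_j\mathcal B=\mathcal BK_j,\quad N_j\mathcal B=\mathcal BD_j(w),\quad L_j\mathcal B=c^{-2}\mathcal BT_j'.\tag{9}$$

Hence $Y_j\mathcal B=\mathcal B\xi_j$. By polynomiality, these identities, the equivariance and the commutativity hold for all $k,\nu$. This proves (a) and (c).

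For (b), let $G_s$ be Opdam's kernel [O1; BR, §2]. The function $F=(x_1\cdots x_n)^{-\nu/2}G_s$ satisfies $\xi_jF=s_jF$ and $F(\mathbf 1)=1$. So (8) gives $p_m(s)=c^{-|m|}[P_m,UF]$. Since $P_m$ is symmetric, we may replace $G_s$ by its $S_n$-average $F_s$. Then $UF$ is the left side of (b), and (b) follows from the orthogonality of the $P_m$.

**Step 4: part (d).** For $k>-1/(n-1)$ define $ME_\eta=(\nu)_{\eta^+}E_\eta$. This operator commutes with $S_n$ and is its own transpose. We have

$$(\nu)_{(\phi\eta)^+}=\big(\nu+\eta_1-k\,\#\{l:\eta_l>\eta_1\}\big)(\nu)_{\eta^+}=(t_1(\eta)+a)\,(\nu)_{\eta^+}.$$

So $M\Phi=\Phi(\xi_1+a)M$. Since $w_1=K_\circ^{-1}\Phi$, formula (5), equivariance and transposition give

$$Mw_j=D_j(w^2)M,\qquad T_jM=MT_j'.\tag{10}$$

We transpose for $k>0$, where the pairing is nondegenerate, and extend by rationality in $k$.

Under the assumptions of (d), put $\mathcal B'q=(c\varepsilon)^d\mathcal BM^{-1}q$ in degree $d$. By (9) and (10),

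$$R_j\mathcal B'=\tfrac{\bar\varepsilon}c\,\mathcal B'D_j(w^2),\qquad N_j\mathcal B'=\mathcal B'D_j(w),\qquad L_j\mathcal B'=\tfrac\varepsilon c\,\mathcal B'D_j(1).$$

The definitions in §2 give

$$H_j=R_j+\tfrac{\varepsilon-\bar\varepsilon}cN_j-L_j.\tag{11}$$

Therefore $s_j\mathcal B'=\mathcal B'O_j$, where $O_j=D_j(v_0)+\frac k2\sum_{l\ne j}\operatorname{sgn}(l-j)K_{jl}$.

Let $F(\eta)=E_\eta/E_\eta(\mathbf 1)$. By (2) and (3), the operators $\xi_j,K_j,\Phi,\Psi$ act on this family exactly as $s_j,\sigma_j,\pi,(s_n-a)\pi^{-1}$ act on its index. Operators in $w$ commute with operators in the index, so products are reversed. This is the same rule as (7), under which $O_j$ corresponds to $Y_j$. Hence $O_jF(\eta)=(\check Y_jF)(\eta)$.

Applying $\mathcal B'$ gives $s_jQ_\eta=(\check Y_jQ)_\eta$, and iteration gives $f(s)Q=f(\check Y)Q$. Finally, $\operatorname{Sym}$ commutes with multiplication by $f\in\mathcal S$, and $\operatorname{Sym}Q_\eta=Q_\eta^+$. ∎

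## 5. A contour integral and the norms

For all $k,\nu$ define

$$\mathcal L(\mathcal Bq)=q(0),\qquad\langle f,g\rangle=\mathcal L(fg^\sharp).$$

Both depend polynomially on $(k,\nu)$, and $\mathcal L\circ\operatorname{Sym}=\mathcal L$ by (9). An orthogonality measure is a positive measure that represents $\mathcal L$ on $\mathcal S$.

Let $\mathcal U$ be the convex open set where $k>-1/n$ and $\nu>\max(0,(n-1)k)$. It is the union of cases (I) and (II). For $(k,\nu)\in\mathcal U$ put

$$\Delta(s)=\Theta(s)\prod_{j<l}\frac{s_l-s_j}{s_l-s_j+k}=\prod_j\omega(s_j)\prod_{j<l}\chi(s_l-s_j),\qquad\chi(y)=\frac{\Gamma(k+y)\Gamma(1+k-y)}{\Gamma(y)\Gamma(1-y)}.$$

The functions $\Theta$ and $\Delta$ are holomorphic when $\operatorname{Re}s$ lies, respectively, in the convex sets

$$\Omega=\{b:|b_j|<a,\ |b_j-b_l|<1+k\},\qquad\Omega'=\{b\in\Omega:b_l-b_j>-k\text{ for }j<l\}.$$

Put $\kappa=\max(0,-k)$. On $\mathcal U$ we have

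$$a>(n-1)\kappa/2,\qquad(n-1)\kappa<1+k.\tag{12}$$

So $\Omega'$ contains the point $b_j=\kappa'(j-\frac{n+1}2)$ for $\kappa'$ slightly larger than $\kappa$.

By Stirling's formula, $\omega$ decays exponentially in vertical strips, and the gamma ratios grow at most polynomially. This justifies all contour shifts below. In particular,

$$I(f)=\int_{b+i\mathbb R^n}f\,\Delta\,\frac{ds}{(2\pi i)^n}$$

does not depend on $b\in\Omega'$.

**Lemma 3.** For the sesquilinear form $I(fg^\sharp)$, the operators $\bar\varepsilon A_j$ and $\varepsilon B_j$ are self-adjoint, and $H_j$ is skew-adjoint. Hence $R_j$ and $L_j$ are mutually adjoint.

*Proof.* First consider the bilinear form $I(fg)$. We have

$$(\sigma_jf)g-f(\sigma_jg)=\frac{s_{j+1}-s_j+k}{s_{j+1}-s_j}\big((r_jf)g-f(r_jg)\big).$$

The fraction cancels the factor of $\Delta/\Theta$ indexed by $(j,j+1)$. The resulting integrand is antisymmetric under $r_j$ and holomorphic over the segment from $b$ to $r_jb$. So its integral vanishes. Thus $\sigma_j$, and with it $\sigma_{jl}$ and $H_j$, is its own transpose.

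Next we show that

$$I\big(\bar\varepsilon(a+s_1)\pi f\big)=I\big(\varepsilon(a-s_n)f\big).\tag{13}$$

Substitute $s'=(s_2,\dots,s_n,s_1+1)$ on the left. We have $\chi(y)=\chi(1-y)$ and $(a+z-1)\omega(z-1)=\varepsilon^2(a-z)\omega(z)$. So we obtain the right-hand integrand, over the contour with real part $(b_2,\dots,b_n,b_1+1)$. This point and $b$ both lie in the convex set obtained from $\Omega'$ by relaxing $b_n<a$ to $b_n<a+1$. The integrand is holomorphic over that set, because $a-s_n$ cancels the pole at $s_n=a$. This proves (13).

Apply (13) to $f\cdot\pi^{-1}g$. It shows that the transpose of $\bar\varepsilon A_1$ is

$$\varepsilon\,\sigma_1\cdots\sigma_{n-1}(a-s_n)\pi^{-1}=\varepsilon B_1.$$

By conjugation, $\bar\varepsilon A_j$ and $\varepsilon B_j$ are mutually transposed for every $j$.

Finally, $*$ is an antilinear involutive ring automorphism. It satisfies $s_j^*=-s_{n+1-j}$, $(\sigma_jg)^*=\sigma_{n-j}g^*$ and $(\pi g)^*=\pi^{-1}g^*$. With equivariance this gives

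$$(A_jg)^\sharp=B_jg^\sharp,\qquad(B_jg)^\sharp=A_jg^\sharp,\qquad(H_jg)^\sharp=-H_jg^\sharp .$$

Combining these with the transposes proves the lemma. ∎

**Lemma 4.** On $\mathcal U$ we have $I=Z\mathcal L$.

*Proof.* By (9), $L_j1=0$. So $I(R_jf)=0$ by Lemma 3, and hence $I=I(1)\mathcal L$.

If $k\ge0$, we may move the contour to $b=0$. We have

$$\Delta=\prod_j\omega(s_j)\prod_{j\ne l}\frac{\Gamma(k+s_j-s_l)}{\Gamma(s_j-s_l)}\prod_{j<l}\Big(1+\frac k{s_j-s_l}\Big).$$

By (4) with $f=1$, the last product has $S_n$-average $1$. So for $f\in\mathcal S$, $I(f)$ is the integral in (I) without the factor $1/Z$.

It remains to compute $I(1)$, which for $k>0$ is a limiting case of Gustafson's integral [Gu]. By (9) and (11), $\mathcal L(\sum_js_j)=\frac{in\nu}2\tan\theta$. Thus $\partial_\theta I(1)=n\nu\tan\theta\,I(1)$, and $c^{n\nu}I(1)$ does not depend on $\theta$.

Suppose $k>0$ and $a>\frac12$. Put $2\theta=\pi-\delta$ and $u=y/\delta$, and let $\delta\downarrow0$, so that $c\sim\delta$. By Stirling's formula, the rescaled integrand is bounded by a fixed polynomial in $|y|$ times $e^{-\sum|y_j|}$, and

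$$c^{n\nu}I(1)=\int_{\mathbb R_+^n}\prod_jy_j^{2a-1}e^{-y_j}\prod_{j<l}|y_j-y_l|^{2k}dy=\prod_{j=1}^n\frac{\Gamma(1+jk)\,\Gamma(2a+(j-1)k)}{\Gamma(1+k)}.$$

The last equality is the Laguerre form of Selberg's integral. So $I(1)=Z$ for these parameters. Both sides are real-analytic on the connected set $\mathcal U$, since the contour can be kept fixed locally. ∎

Since $Z>0$, the operators $R_j$ and $L_j$ are mutually adjoint for $\langle\,,\rangle$ on $\mathcal U$. By polynomiality this holds for all parameters. Let $k>-1/(n-1)$, and let $q'$ be real and homogeneous of degree $d$. By (9) and (10),

$$\langle\mathcal Bq,\mathcal Bq'\rangle=\mathcal L\big(q'(L)\mathcal Bq\big)=c^{-2d}\big(q'(T')q\big)(0)=c^{-2d}\,[q',Mq].\tag{14}$$

## 6. Expansion into strings

The next lemma is a form of the residue expansion for the attractive Bose gas, due to Heckman and Opdam [HO]. For the determinantal form see Borodin and Corwin [BC]. We give a proof because our integrand is holomorphic only in a narrow tube.

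**Lemma 5.** Let $k=-\kappa<0$. Let $\Omega\subset\mathbb R^n$ be any open, convex, $S_n$-invariant set that contains all $\operatorname{Re}s(\mathbf n,u)$ and a point $b$ with $b_{j+1}-b_j>\kappa$ for all $j$. Let $F$ be symmetric and holomorphic on $\Omega+i\mathbb R^n$. Assume it decays exponentially in $|\operatorname{Im}s|$, locally uniformly in $\operatorname{Re}s$. Then

$$\int_{b+i\mathbb R^n}F\prod_{j<l}\frac{s_l-s_j}{s_l-s_j-\kappa}\,\frac{ds}{(2\pi i)^n}=n!\,\kappa^n\sum_{\mathbf n}\frac1{\ell!}\int_{\mathbb R^\ell}F(s(\mathbf n,u))\,C_{\mathbf n}(u)\frac{du}{(2\pi)^\ell}.$$

*Proof.* Describe the $\alpha$-th string by its leftmost point $y_\alpha$ and by $z_\alpha=y_\alpha+\kappa n_\alpha$. Put

$$C=\frac{\prod_{\alpha<\beta}(z_\alpha-z_\beta)(y_\beta-y_\alpha)}{\prod_{\alpha,\beta}(z_\alpha-y_\beta)},\qquad\rho_\alpha=\frac{\prod_\beta(z_\alpha-y_\beta)}{\prod_{\beta\ne\alpha}(z_\alpha-z_\beta)}.$$

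When the centres are $iu_\alpha$, we have $C=C_{\mathbf n}(u)$. We use two facts.

* The product $C\rho_\alpha$ does not depend on $z_\alpha$. Its denominator consists of the factors $z_\beta-y_{\beta'}$ with $\beta\ne\alpha$.
* The $\rho_\alpha$ are the residues of $\prod_\beta\frac{t-y_\beta}{t-z_\beta}$. Expanding at $t=\infty$ gives $\sum_\alpha\rho_\alpha=\kappa\sum_\alpha n_\alpha$.

First suppose that $\Omega=(-\infty,b_*)^n$, with $b_*\le\infty$, and that $b_1\ge0$. We use induction on $n$. The case $n=1$ is Cauchy's theorem.

Fix $s_n$. The function $F\prod_{j<n}\frac{s_n-s_j}{s_n-s_j-\kappa}$ is symmetric in the other variables and holomorphic for $\operatorname{Re}s_j<b_n-\kappa$. So the induction hypothesis applies to it. On a configuration of strings of total length $n-1$, the product telescopes to

$$\prod_\beta\frac{s_n-y_\beta}{s_n-z_\beta},\qquad\text{where }0<\operatorname{Re}z_\beta\le\kappa n/2<b_n.$$

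For almost every $u$ the poles are simple. Move $s_n$ to the imaginary axis. This produces two kinds of term.

*The residue at $z_\alpha$.* Here string $\alpha$ gains one point, and the weight is $C\rho_\alpha$. By the first fact, this is also $C\rho_\alpha$ for the lengthened configuration. It is polynomially bounded in $u$, so each such term is integrable. The lengthened string has centre $iu_\alpha+\kappa/2$. Shift that centre to $iu_\alpha$. No pole is crossed, since the positive numbers $\operatorname{Re}(z_\beta-y_\alpha)$, $\beta\ne\alpha$, only increase.

*The remaining line integral.* Here there is a new string of length one, with $y_0=s_n$ and $z_0=s_n+\kappa$. The weight is $C\prod_\beta\frac{y_0-y_\beta}{y_0-z_\beta}$. By the displayed formulas, this is $C\rho_0$ for the enlarged configuration. If that configuration has $\ell$ strings, distribute the term equally over the $\ell$ possible labels of the new string. This turns $1/(\ell-1)!$ into $1/\ell!$.

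Each composition of $n$ with one marked part now occurs exactly once. The total is

$$(n-1)!\,\kappa^{n-1}\sum_{\mathbf n}\frac1{\ell!}\int F\,C\sum_\alpha\rho_\alpha\,\frac{du}{(2\pi)^\ell}.$$

The second fact completes the induction. In particular, the lemma holds for entire $F$, since then $b$ may be translated.

For general $F$, take $b'\in\Omega$ and put

$$F_\delta(s)=(\pi\delta)^{-n/2}\int_{\mathbb R^n}F(b'+iy)\exp\Big(\delta^{-1}\sum_j(s_j-b_j'-iy_j)^2\Big)dy .$$

By Cauchy's theorem this does not depend on $b'$. It is entire and symmetric, and it has the required decay. So the lemma holds for $F_\delta$.

For $\operatorname{Re}s\in\Omega$ choose $b'=\operatorname{Re}s$. Then $F_\delta$ is a Gaussian average of $F$ over $b'+i\mathbb R^n$. It converges to $F$ as $\delta\downarrow0$, with an exponentially decaying bound uniform in $\delta\le1$. Only finitely many real parts occur in the identity, so dominated convergence finishes the proof. ∎

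## 7. Proof of Theorem 2

### Existence in cases (I) and (II)

Case (I) was obtained in Lemma 4.

In case (II), (12) shows that the set $\Omega$ of §5 contains every $\operatorname{Re}s(\mathbf n,u)$. Apply Lemma 5 to $F=f\Theta$ with $f\in\mathcal S$. By Lemma 4, formula (II) represents $\mathcal L$.

Clearly $C_{\mathbf n}>0$ almost everywhere. It remains to show that $\Theta(s(\mathbf n,u))>0$. All the gamma functions in it have arguments with positive real part. We group them as follows.

* On the string $\alpha$, the numbers $-s_j$ are a permutation of the $\bar s_j$. So there $\prod\omega(s_j)=e^{2\theta n_\alpha u_\alpha}|\prod\Gamma(a+s_j)|^2>0$.
* Differences within one string are real, so they give positive factors.
* The differences between strings $\alpha$ and $\beta$ are $i(u_\alpha-u_\beta)+d$, where $d$ runs over a real multiset invariant under $d\mapsto-d$. So the factors for $(\alpha,\beta)$ and $(\beta,\alpha)$ are non-zero complex conjugates.

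### Existence in cases (III), (IV) and (V)

Let $\mathcal D$ be the restriction of $c\,(\sum_jN_j-n\nu/2)$ to $\mathcal S$. We have $\sum_jD_j(w)=\sum_jw_j\partial_j+n\nu/2$. So (9) gives $\mathcal D\mathcal Bq=cd\,\mathcal Bq$ for symmetric homogeneous $q$ of degree $d$. Consequently,

$$\mathcal L|_{\mathcal S}\text{ is the only functional on }\mathcal S\text{ that kills }\mathcal D\mathcal S\text{ and sends }1\text{ to }1.\tag{15}$$

For $f\in\mathcal S$ we have $\sum_jA_jf=n\operatorname{Sym}(A_1f)$ and $\sum_jB_jf=n\operatorname{Sym}(B_nf)$. Using (4) and $\mathcal D1=0$, we get

$$\mathcal Df=\bar\varepsilon\sum_j(a+s_j)V_j(s)\big(f(s+e_j)-f(s)\big)+\varepsilon\sum_j(a-s_j)V_j(-s)\big(f(s-e_j)-f(s)\big).$$

Here the $e_j$ are the unit vectors and $V_j(s)=\prod_{l\ne j}\frac{s_j-s_l+k}{s_j-s_l}$. This is the operator of [DOZ, FW]. Note that $V_j(\pm s)=0$ when $s_j\pm k$ is another coordinate.

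*Case (IV).* Here $\operatorname{str}_{n-\ell}(0)=(a,a+k,\dots,-a)$. Fix the last $n-\ell$ coordinates at these values and keep the others generic. Every term that shifts a fixed coordinate vanishes, through either $V_j(\pm s)$ or $a\pm s_j$. For $j\le\ell$, the factors coming from the string telescope:

$$(a\pm s_j)\prod_{t\in\operatorname{str}_{n-\ell}(0)}\frac{\pm s_j-t+k}{\pm s_j-t}=k-a\pm s_j .$$

So restriction intertwines $\mathcal D$ with the same operator in $\ell$ variables, with $a'=k-a$. Its weight parameter is $\nu'=2a'+(\ell-1)k=nk$, which lies in case (I). By (15), the stated measure represents $\mathcal L$.

*Case (V).* For $k\ne0$, the same computation with $\ell=0$ shows that $\mathcal Df$ vanishes at $\operatorname{str}_n(0)$. So $\mathcal L(f)=f(\operatorname{str}_n(0))$. For $k=0$ this follows by polynomiality.

*Case (III).* Restrict $f$ to a single string with centre $z/n$ and spacing $1/n$, and call the result $g(z)$. In the first sum of $\mathcal D$, only the leftmost point contributes. There

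$$V_j(s)=\prod_{d=1}^{n-1}\frac{d+1}d=n,\qquad a+s_j=\frac\nu2+\frac zn.$$

Adding $1$ to this point produces the string with centre $(z+1)/n$. The second sum is treated in the same way with the rightmost point. So $\mathcal Df$ restricts to

$$\bar\varepsilon\big(\tfrac{n\nu}2+z\big)\big(g(z+1)-g(z)\big)+\varepsilon\big(\tfrac{n\nu}2-z\big)\big(g(z-1)-g(z)\big).$$

This is the one-variable operator with weight $n\nu$. Case (I) in one variable and (15) give (III).

### Orthogonality

If $\mu$ represents $\mathcal L$ on $\mathcal S$, then $\int\operatorname{Sym}(fg^\sharp)\,d\mu=\langle f,g\rangle$ for all $f,g\in\mathcal P$. So (14) gives both formulas in (1). The list of non-zero norms is read off from $(\nu)_mh_m$.

### Necessity

Suppose an orthogonality measure exists. Then $\langle f,f\rangle=\int|f|^2d\mu\ge0$ for $f\in\mathcal S$.

The elementary symmetric polynomial $P_{(1^r)}$ does not depend on $k$. By (14) and polynomiality, for all real $k,\nu$ and $1\le r\le n$,

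$$\langle\mathcal BP_{(1^r)},\mathcal BP_{(1^r)}\rangle=c^{-2r}\binom nr\prod_{j=0}^{r-1}(1+jk)(\nu-jk).$$

Taking $r=1$ gives $\nu\ge0$. If $k>0$ and $\ell k<\nu<(\ell+1)k$ for an integer $0\le\ell\le n-2$, then $r=\ell+2$ gives a negative value. This settles $k\ge0$.

Now let $k<0$ and $\nu>0$. Consider the Gram determinant of $\mathcal B(\sum_jw_j^2)$ and $\mathcal BP_{(1,1)}$, which is a polynomial in $(k,\nu)$. We compute it for positive $k$, using

$$P_{(2)}=\sum_jw_j^2+\frac{2k}{1+k}P_{(1,1)},\qquad h_{(2)}=\frac{2n(1+nk)}{1+k},\qquad h_{(1,1)}=\binom n2(1+k).$$

By (14), the determinant equals

$$c^{-8}\,n^2(n-1)\,\nu^2(\nu+1)(\nu-k)(1+nk).$$

By polynomiality this holds for all $k$. The determinant must be non-negative, so $k\ge-1/n$.

### Completeness

Each measure in (I)–(V) is supported in a set $\mathcal X_0=\{s\in\mathcal X:|\operatorname{Re}s|\le\text{const}\}$. Each also satisfies $\int e^{\delta|s|}d\mu<\infty$ for some $\delta>0$. We show that $\mathcal S$ is dense in $L^p(\mu)$ for $1\le p<\infty$.

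Let $g\in L^{p'}(\mu)$ annihilate $\mathcal S$. By Hölder's inequality, the function

$$t\longmapsto\int g(s)\sum_{\tau\in S_n}e^{t\cdot\tau s}\,d\mu(s)$$

is holomorphic in a tube around $\mathbb R^n$. Its Taylor coefficients at $0$ vanish, so it vanishes on $\mathbb R^n$. Hence the finite measure $g\mu$ annihilates every function

$$\hat\psi(s)=\int\psi(t)e^{t\cdot s}dt,\qquad\psi\in C_c^\infty(\mathbb R^n)\text{ symmetric}.$$

These functions form a subalgebra of $C_0(\mathcal X_0)$. It is closed under complex conjugation, because $-\bar s$ is a permutation of $s$. It is stable under multiplication by $\mathcal S$ and contains a sequence tending pointwise to $1$. So it separates points and vanishes nowhere. By the Stone–Weierstrass theorem, $g\mu=0$. The case $p=2$ gives completeness.

### Uniqueness

We use a standard argument from the multidimensional moment problem (see [Fu]). Let $\mu'$ be a second orthogonality measure. The identity map of $\mathcal S$ extends to an isometry $W:L^2(\mu)\to L^2(\mu')$.

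Since $\mathcal S$ is dense in $L^4(\mu)$, each space $(X_j\pm i)\mathcal S$ is dense in $L^2(\mu)$. On that space, $W$ commutes with multiplication by the bounded function $(X_j\pm i)^{-1}$. So it does on all of $L^2(\mu)$.

As $W1=1$, the measures $\mu$ and $\mu'$ agree on the algebra generated by the functions $(X_j\pm i)^{-1}$. This algebra contains a dense subalgebra of $C_0(\mathbb R^n)$. Hence $\mu'=\mu$. ∎
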